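\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[John and inner uniform domains via weak tangents]{Characterization of John and inner uniform domains via weak tangents}
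\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize John domains and inner uniform domains in $\R^n$ by weak tangents of the boundary, with no topological assumption. Karafyllia proved that a bounded simply connected planar domain $D$ is a John domain if and only if the components that $D$ leaves in the complements of the weak tangents of $\partial D$ are John domains, and asked what happens in $\R^n$. We show that, for an arbitrary bounded domain, this condition characterizes inner uniformity. It can even be weakened to a condition with no constants: each unbounded component has exactly one ``thick end''. John domains are those for which each component has at least one thick end. Both results hold in complete doubling geodesic spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies which properties of a domain in $\R^n$, $n\ge2$, can be read off from magnifications of its boundary. By a domain we mean a non-empty connected open proper subset of $\R^n$. A closed set $Y$ is a \textit{weak tangent} of the boundary of a domain $D$ if there are points $p_j\in\partial D$ and scales $\lambda_j>0$ with $\lambda_j\to0$ such that the boundaries of the domains
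\[D_j=\frac{D-p_j}{\lambda_j}\]
converge to $Y$ in the local Hausdorff sense; see Section \ref{prelim}. Following \cite{Kar}, we call a component of $\R^n\setminus Y$ a \textit{$D$-component} if one of its points lies in infinitely many $D_j$. The phrase ``every $D$-component'' refers to all weak tangents and all sequences that produce them.

The first result of this kind for the domains that concern us is due to V\"ais\"al\"a \cite[Section 3]{Vai88}, who characterized uniform domains by a compactness argument. We consider two larger classes. John domains go back to \cite{Jo,MS}, and we use the definition of \cite{NV}, which admits unbounded domains. For inner uniform domains see \cite{Vai98,BHK}. For a domain $U$ and $t>0$ we write
\[\delta_U(x)=\dist(x,\partial U)\quad\text{and}\quad U(t)=\{x\in U:\delta_U(x)>t\}.\]

\begin{definition}
Let $A\geq1$. A curve $\gamma\colon[0,1]\to U$ is an \textit{$A$-John curve} if
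\[\min\{\ell(\gamma|_{[0,t]}),\ell(\gamma|_{[t,1]})\}\le A\,\delta_U(\gamma(t))\quad\text{for all }t\in[0,1].\]
The domain $U$ is \textit{$A$-John} if any two points $a,b\in U$ are joined by such a curve. It is \textit{$A$-inner uniform} if the curve can be chosen with length at most $A\rho_U(a,b)$, where $\rho_U(a,b)$ is the infimum of the lengths of curves from $a$ to $b$ in $U$.
\end{definition}

Let $D\subset\C$ be bounded and simply connected. Kinneberg \cite{Kin} showed that if $D$ is a John domain, then the weak tangents of $\partial D$ have boundedly many components. Karafyllia \cite[Theorem 1.2]{Kar} then proved that $D$ is a John domain if and only if every $D$-component is a John domain, with or without a common constant. Her proof uses conformal maps and a separation property of simply connected domains, and she asks whether her results are valid in $\R^n$. We answer this question with the help of the following notion.

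\begin{definition}
A \textit{thick end} of a domain $U$ is a family $(V_t)_{t>0}$ such that $V_t$ is a component of $U(t)$ and $V_s\subset V_t$ whenever $s\geq t$.
\end{definition}

A half-plane has one thick end, a strip has none, and the complement of $(-\infty,-1]\cup[1,\infty)$ in $\C$ has two. Our main result is the following.

\begin{theorem}\label{main}
For a bounded domain $D\subset\R^n$ the following are equivalent.
\begin{enumerate}
\item $D$ is inner uniform.
\item There is $A\ge1$ such that every $D$-component is $A$-inner uniform.
\item Every $D$-component is a John domain.
\item Every unbounded $D$-component has exactly one thick end.
\end{enumerate}
\end{theorem}

John domains have a parallel and much easier characterization. An \textit{$A$-carrot} in $U$ is a $1$-Lipschitz path $\alpha$ in $U$, defined on $[0,T]$ or on $[0,\infty)$, such that $t\le A\delta_U(\alpha(t))$ for all $t$. We say that it has \textit{duration} $T$ in the first case and is \textit{infinite} in the second. Domains with infinite carrots at all points are studied in \cite{SZ}.

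\begin{theorem}\label{john}
For a bounded domain $D\subset\R^n$ the following are equivalent.
\begin{enumerate}
\item $D$ is a John domain.
\item There is $A\geq1$ such that an infinite $A$-carrot starts at every point of every $D$-component.
\item Every $D$-component has at least one thick end.
\item There is no $D$-component $U$ on which $\delta_U$ attains a maximum.
\end{enumerate}
\end{theorem}

\begin{remark}
Simply connected planar John domains are inner uniform \cite{Vai98}, so Theorem \ref{main} contains the equivalence proved in \cite{Kar}. It also shows that the sufficiency part of that result holds for all bounded domains in all dimensions, and that the necessity part holds exactly for the inner uniform ones. The latter fails for some star-shaped John domains in $\R^n$, $n\ge3$, and for some infinitely connected planar ones (Example \ref{example}). By these examples, ``exactly one'' in Theorem \ref{main} (4) cannot be replaced by ``at least one''. By the example of an outward cusp, it cannot be replaced by ``at most one''. The constants that we obtain come from compactness and are not explicit.
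\end{remark}

Neither boundedness nor the Euclidean structure is essential.

\begin{theorem}\label{extensions}
\begin{enumerate}
\item Theorem \ref{main} holds for all domains $D\subset\R^n$, bounded or not, if arbitrary scales $\lambda_j>0$ are admitted in the definition of a weak tangent.
\item Theorems \ref{main} and \ref{john} hold for bounded domains in any complete doubling geodesic metric space, with weak tangents taken in the pointed Gromov--Hausdorff sense.
\end{enumerate}
\end{theorem}

In the original setting of \cite{Kar} we obtain a purely topological criterion.

\begin{theorem}\label{planar}
A bounded simply connected domain $D\subset\C$ is a John domain if and only if $\C\setminus U$ is connected for every $D$-component $U$.
\end{theorem}

Theorems \ref{main}, \ref{john} and \ref{extensions} (1) are proved in Section \ref{mainproof}. The difficulty lies in the implications from (3) and (4) to (1) in Theorem \ref{main}. These hypotheses provide no uniform constants, they allow bounded $D$-components, and the properties in them do not pass to limits. We apply Baire's theorem to a minimal family of counterexamples and then use a multiscale covering argument. In Section \ref{further} we prove Theorems \ref{planar} and \ref{extensions} (2), as well as the following properties of weak tangents.

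\begin{theorem}\label{sum}
Let $D\subset\R^n$ be a bounded $A$-John domain and let $Y$ be a weak tangent of $\partial D$, given by fixed sequences $p_j$ and $\lambda_j$.
\begin{enumerate}
\item $Y$ is the union of the boundaries of the $D$-components of $\R^n\setminus Y$.
\item The number of these $D$-components is at most the largest number of unit vectors in $\R^n$ with mutual distances at least $2/A$. For $n=2$ it is at most $\pi A$.
\item If $n=2$ and $D$ is simply connected, then $Y$ has at most $\pi A$ components.
\end{enumerate}
\end{theorem}

For simply connected planar domains, \cite[Section 4]{Kar} gives (1), and gives (2) and (3) with the bounds $4\pi A$ and $16\pi^2A^2$. Part (3) has no analogue for $n\geq3$, even for star-shaped domains (Example \ref{example}).

\section{Preliminaries}\label{prelim}

\subsection{Curves and carrots}

We write $\delta$ for $\delta_U$ when the domain is clear, and we identify a curve with its trace. A curve in $U$ has \textit{level $r$} if $\delta\geq r$ on it. An $A$-carrot $\alpha$ satisfies $\delta(\alpha(0))\le\delta(\alpha(t))+t\le(A+1)\delta(\alpha(t))$. Thus
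\begin{equation}\label{carrot}
\text{an $A$-carrot starting at $x$ has level }\delta(x)/(A+1).
\end{equation}
Each half of an $A$-John curve, parametrized by arc length from the corresponding endpoint, is an $A$-carrot. Every path $\alpha\colon[0,\infty)\to U$ with $\delta(\alpha(t))\to\infty$ determines a thick end, in which $V_t$ is the component of $U(t)$ that contains a tail of $\alpha$. For any thick end, $\delta$ is unbounded on each $V_t$, so each $V_t$ is unbounded.

The quasihyperbolic distance $k=k_U$ is the infimum of $\int_\gamma ds/\delta$ over connecting curves. It induces the usual topology. A curve that starts at $x$ and has quasihyperbolic length at most $R$ satisfies $e^{-R}\delta(x)\le\delta\le e^R\delta(x)$, so its length is at most $Re^R\delta(x)$.

The next lemma is the standard device for passing from diameter to length; compare \cite{NV,LSW}.

\begin{lemma}\label{packing}
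For each $L$ there is $N=N(L,n)$ such that the endpoints of a curve of level $r$ and diameter at most $Lr$ are joined by a curve of level $r/2$ and length at most $Nr$.
\end{lemma}
\begin{proof}
A maximal $r/4$-separated subset of the curve has boundedly many points, and the open balls of radius $r/4$ about them cover the curve. By connectedness, some chain of distinct balls leads from one endpoint to the other. Join the endpoints and the consecutive centers by segments.
\end{proof}

We call a domain \textit{$A$-regular} if it has exactly one thick end and an infinite $A$-carrot starts at each of its points.

\begin{lemma}\label{regular}
An unbounded $A$-John domain is $A$-regular.
\end{lemma}
\begin{proof}
Join a point $x$ by $A$-John curves to points tending to infinity. By \eqref{carrot} and the Arzel\`a--Ascoli theorem, their first halves subconverge to an infinite $A$-carrot, which determines a thick end. Let $(V_t)$ and $(V'_t)$ be thick ends and put $s=(A+1)t$. By \eqref{carrot}, an $A$-John curve from $V_s$ to $V_s'$ lies in $U(t)$. Hence $V_t=V'_t$.
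\end{proof}

\subsection{Convergence of pointed domains}

Non-empty closed sets $F_j$ converge to $F$ in the \textit{local Hausdorff sense} if $\dist(\cdot,F_j)\to\dist(\cdot,F)$ locally uniformly. This agrees with the definition in \cite[Section 2]{Kar}. Let $\MM$ be the space of pairs $(F,x)$, with $F$ non-empty and closed and $x\notin F$, under local Hausdorff convergence of $F$ and convergence of $x$. It is separable and metrizable. By the Arzel\`a--Ascoli theorem the sets
\[\{(F,x):|x|\le R,\ 1/R\le\dist(x,F)\le R\}\]
are compact. So $\MM$ is locally compact, and Baire's theorem holds in its closed subsets.

The \textit{domain} of $(F,x)$ is the component $U$ of $\R^n\setminus F$ containing $x$. On $U$ we have $\delta_U=\dist(\cdot,F)$. We write $(U,x)$ for $(F,x)$, and a domain given without $F$ is paired with $F=\partial U$. If $\delta_{U_j}(x_j)$ stays in a compact subset of $(0,\infty)$, then a subsequence of $(U_j,x_j)$ converges once $x_j$ is translated to the origin. We call the result a \textit{limit at the points $x_j$}, and we keep the notation for the translated subsequence.

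\begin{lemma}\label{conv}
Suppose that $(U_j,x_j)\to(U,x)$.
\begin{enumerate}
\item Let $\gamma\colon[0,T]\to U$ be $L$-Lipschitz, $a_j\to a=\gamma(0)$ and $b_j\to b=\gamma(T)$. For large $j$ there are $(L+o(1))$-Lipschitz curves $\gamma_j\colon[0,T]\to U_j$ from $a_j$ to $b_j$ that converge uniformly to $\gamma$. In particular, $(U_j,a_j)\to(U,a)$,
\[\limsup k_{U_j}(a_j,b_j)\le k_U(a,b)\quad\text{and}\quad\limsup\rho_{U_j}(a_j,b_j)\le\rho_U(a,b).\]
\item Uniformly Lipschitz paths in $U_j$ that start at $x_j$ and have a common level $r>0$ subconverge locally uniformly to a path in $U$. In particular, if $k_{U_j}(x_j,a_j)$ is bounded, then $a_j$ subconverges to a point of $U$. Also, $A$-carrots from $x_j$ with durations tending to infinity subconverge to an infinite $A$-carrot in $U$.
\item Let $\sigma_j\subset U_j$ be curves of level $r>0$ through $x_j$ with $\diam\sigma_j\to\infty$. Then there is an unbounded connected set $\Sigma\subset U$ that contains $x$ and on which $\delta\ge r$. Along a subsequence, each point of $\Sigma$ is a limit of points of $\sigma_j$.
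\item If all $U_j$ are $A$-inner uniform, then so is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $\gamma_j(t)=\gamma(t)+(1-t/T)(a_j-a)+(t/T)(b_j-b)$. These curves miss $F_j$ for large $j$. The same construction, applied to a curve from $x$ to $a$, shows that $a_j\in U_j$.

Part (2) follows from the Arzel\`a--Ascoli theorem and \eqref{carrot}, since the limit path starts at $x$ and misses $F$.

For (3), let $R\in\N$ and take a subcurve of $\sigma_j$ in $\overline B(x_j,R)$ from $x_j$ to distance $R$. By Blaschke's selection theorem and a diagonal argument, along a subsequence these subcurves converge in the Hausdorff sense to a continuum, for every $R$. Let $\Sigma$ be the union of these continua.

For (4), let $a_j\to a\in U$ and $b_j\to b\in U$. Join $a_j$ to $b_j$ by an $A$-John curve $\gamma_j\colon[0,1]\to U_j$ of constant speed $\ell_j\le A\rho_{U_j}(a_j,b_j)$. By (1), (2) and \eqref{carrot}, we may assume that $\ell_j\to\ell\le A\rho_U(a,b)$ and that $\gamma_j$ converges to an $\ell$-Lipschitz curve $\gamma$ in $U$. In the limit we get $\ell\min\{t,1-t\}\le A\delta(\gamma(t))$, as required.
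\end{proof}

\subsection{D-components}

In the spirit of \cite{Vai88}, we call a set $\KK\subset\MM$ a \textit{stable family} if it is closed and is invariant under translations, dilations, and moving the base point within its domain. By Lemma \ref{conv} (1), the closure of a set with these three invariance properties is stable.

For a domain $D$, let $\KK_D$ be the set of all limits in $\MM$ of sequences
\[\bigl((D-p_j)/\lambda_j,\,x_j\bigr),\quad\text{where }p_j\in\R^n\text{ and }\lambda_j\to0.\]

\begin{lemma}\label{KD}
The family $\KK_D$ is stable, and its domains are precisely the translates of the $D$-components.
\end{lemma}
\begin{proof}
Closedness follows by a diagonal argument, and invariance from Lemma \ref{conv} (1). Every $D$-component is a domain of $\KK_D$ by definition. Conversely, suppose that a sequence as above converges to $(F,x)$. Choose $q_j\in\partial D$ such that $(q_j-p_j)/\lambda_j$ converges to a point of $F$. Replacing $p_j$ by $q_j$ only translates the limit, so we may assume that $p_j\in\partial D$. Then $F$ is a weak tangent, and $x\in D_j$ for large $j$ by Lemma \ref{conv} (1).
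\end{proof}

\section{Main theorem}\label{mainproof}

We begin with the characterization of John domains, since one of its ingredients is needed later.

\begin{lemma}\label{ascend}
Let $\KK$ be a stable family such that $\delta_U$ attains a maximum on no domain $U$ of $\KK$. Then there is $A\geq1$ with the following properties.
\begin{enumerate}
\item An infinite $A$-carrot starts at every point of every domain of $\KK$.
\item If $\KK=\KK_D$ for a bounded domain $D$, then there is $r_0>0$ such that every point of $D$ is joined to $\{x\in D:\delta(x)\geq r_0\}$ by an $A$-carrot.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(U,x)$ \textit{$M$-good} if a curve of level $\delta(x)/M$ and length at most $M\delta(x)$ joins $x$ to a point $x'$ with $\delta(x')\geq(1+1/M)\delta(x)$. This property is invariant under translations and dilations. If a sequence converges to an element of $\KK$, then by the hypothesis and Lemma \ref{conv} (1) its terms are eventually $M$-good for some $M$. Normalize so that $x=0$ and $\delta(x)=1$, and use compactness. We find one $M\ge1$ for which all elements of $\KK$ are $M$-good. In the setting of (2) we can also arrange that $(D,x)$ is $M$-good whenever $\delta(x)<r_0$, for some $r_0>0$.

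Starting at $x_0$, put $x_{i+1}=x_i'$ and concatenate the curves. We continue indefinitely in (1), and until $\delta(x_i)\geq r_0$ in (2). The length up to $x_{i+1}$ is at most $M\sum_{l\le i}\delta(x_l)\le M(M+1)\delta(x_i)$, and the piece from $x_i$ to $x_{i+1}$ has level $\delta(x_i)/M$. So we obtain an $A$-carrot with $A=M^2(M+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{john}]
If $D$ is $A$-John, then so is $D_j$, and $\diam D_j\to\infty$. The first halves of John curves to distant points are $A$-carrots with durations tending to infinity. Thus Lemma \ref{conv} (2) gives (2), with the same $A$. Clearly (2) implies (3), and (3) implies (4).

Assume (4). By Lemmas \ref{KD} and \ref{ascend}, each point of $D$ is joined to the compact set $E=\{x\in D:\delta(x)\geq r_0\}$ by an $A$-carrot, whose length is at most $A\diam D$. Any two points of $E$ are joined by a curve of a fixed positive level. By Lemma \ref{packing} we may also take its length to be bounded. Two carrots and such a curve form a John curve with a constant independent of the endpoints.
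\end{proof}

For Theorem \ref{main} we construct John curves by pushing an arbitrary curve away from the boundary, one scale at a time.

\begin{definition}
Let $M\geq1$ and let $\sigma$ be a curve of level $r$ with endpoints $a,b$. An \textit{$M$-lift} of $\sigma$ is a curve of level $2r$ in the closed $Mr$-neighborhood of $\sigma$ whose endpoints are joined to $a$ and $b$, respectively, by curves of level $r/M$ and length at most $Mr$. We call $\sigma$ an \textit{$M$-obstruction of level $r$} if $\diam\sigma\geq Mr$ and $\sigma$ has no $M$-lift.
\end{definition}

\begin{lemma}\label{iterate}
For each $M\geq1$ there is $A=A(M,n)$ with the following property. Let $\sigma_0$ be a curve of level $r_0$ from $a$ to $b$ in a domain $U$. Suppose that no $M$-obstruction of any level $r\geq r_0$ can be joined to $a$ by a curve of level $r_0/M$. Then $a$ and $b$ are joined by an $A$-John curve of length at most $A\max\{r_0,\diam\sigma_0\}$. In particular, a domain without $M$-obstructions is $2A$-inner uniform.
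\end{lemma}

\begin{proof}
Put $d=\max\{r_0,\diam\sigma_0\}$ and $r_i=2^ir_0$. Suppose that $\sigma_i$, of level $r_i$, has been constructed. If $r_i\geq d$ or $\diam\sigma_i<Mr_i$, we stop. Otherwise let $\sigma_{i+1}$ be an $M$-lift of $\sigma_i$. It exists because the curves that connect the endpoints of the successive lifts join $\sigma_i$ to $a$ and have level $r_0/M$.

The process stops at an index $m$ with $r_m\le2d$. We have
\[\diam\sigma_m\le d+2M(r_0+\dots+r_{m-1})\le d+2Mr_m,\]
so $\diam\sigma_m\le3Mr_m$ under either stopping rule. By Lemma \ref{packing}, the endpoints of $\sigma_m$ are joined by a curve $\tau$ of level $r_m/2$ and length at most $Nr_m$, where $N=N(3M,n)$.

Let $\gamma$ consist of the connecting curves on the side of $a$, the curve $\tau$, and the connecting curves on the side of $b$. Then $\ell(\gamma)\le(2M+N)r_m\le2(2M+N)d$. At a point of a curve connecting $\sigma_i$ to $\sigma_{i+1}$, the length of $\gamma$ back to the corresponding endpoint is at most $2Mr_i\le2M^2\delta$. At a point of $\tau$, it is at most $(M+N)r_m\le2(M+N)\delta$. This proves the first assertion. For the second, take $\ell(\sigma_0)\le2\rho_U(a,b)$ and $r_0$ small.
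\end{proof}

\begin{lemma}\label{obstruction}
Let $A\geq1$, and for each $j\in\N$ let $\sigma_j$ be a $j$-obstruction of level $1$ in a domain $U_j$. Then some limit at points of the curves $\sigma_j$, taken along a subsequence, is unbounded and is not $A$-regular.
\end{lemma}

\begin{proof}
All such limits are unbounded by Lemma \ref{conv} (3). Suppose that all of them are $A$-regular, and put $B=4A$.

\step{Claim 1.} \textit{For each $T$ and all large $j$, a $B$-carrot of duration $T$ starts at every point of $\sigma_j$.}

Suppose that this fails at $x_j\in\sigma_j$ for infinitely many $j$. Then $\delta(x_j)<T$, since otherwise the constant path would do. Take a limit $(U,x)$ at these points and an infinite $A$-carrot $\alpha$ from $x$. By Lemma \ref{conv} (1), for large $j$ there is a $2$-Lipschitz curve $\alpha_j\colon[0,T]\to U_j$ from $x_j$ with $\delta_{U_j}(\alpha_j(t))\geq\delta_U(\alpha(t))/2$. Then $t\mapsto\alpha_j(t/2)$ is a $B$-carrot of duration $T$, a contradiction.

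\step{Claim 2.} \textit{There is $T\geq1$ such that the following holds for all large $j$. If two $B$-carrots of duration $T$ start at points $y,z\in\sigma_j$ with $|y-z|\le1/2$, then their terminal points are joined by a curve of level $2$ in $\overline B(y,2T)$.}

Otherwise, for each $m\in\N$ the assertion fails with $T=m$ for some $j\geq m$ and some carrots $\alpha_m,\beta_m$ starting at $y_m,z_m$. We have $\delta(y_m)\le2B+3$, since otherwise, by \eqref{carrot}, the two carrots and the segment $[y_m,z_m]$ would form the required curve. Take a limit $U$ at the points $y_m$. By Lemma \ref{conv} (2) we may assume that $\alpha_m,\beta_m$ converge to infinite carrots $\alpha,\beta$ in $U$. These determine the same thick end, so for some $s\geq2B$ the points $\alpha(s)$ and $\beta(s)$ are joined by a curve in $U(2)$. By Lemma \ref{conv} (1), for large $m$ the points $\alpha_m(s)$ and $\beta_m(s)$ are joined by curves of level $2$ and bounded length. The carrots have level $2$ on $[s,m]$. Together these three curves give a contradiction for large $m$.

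\medskip
Fix $T$ as in Claim 2 and let $j$ be large. Choose points $y_0,\dots,y_l$ along $\sigma_j$, from one endpoint to the other, with $|y_i-y_{i+1}|\le1/2$. Take a $B$-carrot of duration $T$ from each $y_i$, and join consecutive terminal points as in Claim 2. By \eqref{carrot}, the resulting curve is an $M$-lift of $\sigma_j$ with $M=\max\{2T,B+1\}$. For $j\geq M$ it is also a $j$-lift, a contradiction.
\end{proof}

The last auxiliary lemma says that a hierarchy of well-separated sets cannot cover an unbounded connected set. The idea resembles G\'acs's decomposition of sparse sets into islands; see \cite{DRS}. We write $N_r(Q)$ for the open $r$-neighborhood of $Q$.

\begin{lemma}\label{sparse}
Let $\phi,\psi\colon[0,\infty)\to[0,\infty)$ be non-decreasing and let $g_0\geq0$. There are numbers $g_0<g_1<g_2<\cdots$ with the following property. Let $\mathcal Q$ be a family of non-empty subsets of a metric space, with weights $h(Q)\geq0$, such that $\diam Q\le\phi(h(Q))$ and
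\[\dist(Q,Q')>R\quad\text{whenever }Q\neq Q'\text{ and }h(Q),h(Q')\geq\psi(R).\]
Then, for each $m\in\N$, every connected subset of
\[\Omega_m=\bigcup_{i=1}^m\ \bigcup_{h(Q)\geq g_i}N_i(Q)\]
is bounded.
\end{lemma}

\begin{proof}
Put $d_{-1}=d_0=0$ and, for $i\geq1$,
\[g_i=\max\{g_{i-1}+1,\ \psi(2i+1+d_{i-2})\},\qquad d_i=\max\{d_{i-1},\ \phi(g_{i+1})+2i+2d_{i-2}\}.\]
These are defined in the order $g_1,g_2,d_1,g_3,d_2,\dots$. Fix $m$ and discard the sets with $h(Q)<g_1$. The \textit{rank} of $Q$ is the largest $i\le m$ with $h(Q)\geq g_i$, and we put $\widehat Q=N_i(Q)$ for this $i$. Consider the graph on the sets $\widehat Q$ of rank at most $i$ in which intersecting sets are adjacent. An \textit{$i$-cluster} is the union of the sets in one component of this graph. The $m$-clusters are disjoint open sets with union $\Omega_m$, so it suffices to show that they are bounded.

We prove by induction on $i\le m$ that every $i$-cluster is bounded, with diameter at most $d_i$ if $i<m$, and that an $i$-cluster with a member of rank $i$ meets no set $\widehat Q'$ of rank $i+1$.

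An $i$-cluster with no member of rank $i$ is an $(i-1)$-cluster, so there is nothing to prove for it. Let $Q$ have rank $i$, and let $E$ be the union of $\widehat Q$ and all $(i-1)$-clusters that meet it. By the induction hypothesis these clusters have no member of rank $i-1$. So they are $(i-2)$-clusters and have diameter at most $d_{i-2}$. Hence $E$ lies within distance $i+d_{i-2}$ of $Q$. If $Q'\neq Q$ has rank $i$ or $i+1$, then $\dist(Q,Q')>2i+1+d_{i-2}$ by the choice of $g_i$, so $\widehat Q'$ misses $E$. It follows that $E$ is the $i$-cluster of $\widehat Q$ and that it meets no set of rank $i+1$. Finally, $\diam E\le\phi(h(Q))+2i+2d_{i-2}$, which is at most $d_i$ if $i<m$.
\end{proof}

The core of Theorem \ref{main} is the following uniform boundedness principle.

\begin{proposition}\label{uniform}
Let $\KK$ be a stable family in which every unbounded domain has exactly one thick end. Then there is $A\geq1$ such that every domain of $\KK$ is $A$-inner uniform.
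\end{proposition}

\begin{proof}
Call a stable family \textit{tame} if its domains are inner uniform with a common constant, and \textit{wild} otherwise. The unbounded domains of a tame family are regular with a common constant, by Lemma \ref{regular}. By Lemma \ref{iterate} and scaling, a wild family contains, for each $j$, a domain with a $j$-obstruction of level $1$. Suppose that $\KK$ is wild.

\step{Step 1: A minimal wild family.}
The intersection of a decreasing sequence of wild families $\KK_j$ is wild. Indeed, choose a $j$-obstruction of level $1$ in a domain of $\KK_j$. All limits at points of these curves lie in the intersection, which therefore cannot be tame by Lemma \ref{obstruction}.

We now argue as in Brouwer's reduction theorem. Let $O_1,O_2,\dots$ be a base of $\MM$ and put $\KK_0=\KK$. If $\KK_{j-1}$ has a wild subfamily disjoint from $O_j$, let $\KK_j$ be one; otherwise put $\KK_j=\KK_{j-1}$. Then $\LL=\bigcap_j\KK_j$ is wild, and \textit{every proper stable subfamily of $\LL$ is tame}. Indeed, a proper wild subfamily would miss some $O_j$ that meets $\LL$, contrary to the choice of $\KK_j$.

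The closure of the set of elements of $\LL$ with unbounded domain is stable. It is wild by Lemma \ref{obstruction}, applied to obstructions in domains of $\LL$, so it equals $\LL$. The condition $\diam U>R$ is open by Lemma \ref{conv} (1). Hence \textit{the elements with unbounded domain form a dense $G_\delta$ subset of $\LL$}.

From now on all domains belong to $\LL$, and $(V_t)$ denotes the thick end of an unbounded one.

\step{Step 2: The escape level.}
For $x\in U$ define
\[\eta(x)=\sup\{t>0:x\text{ lies in an unbounded component of }U(t)\},\]
with $\sup\emptyset=0$. Directly from the definition,
\begin{equation}\label{eta}
\min\{\eta(x),r\}=\min\{\eta(y),r\}\quad\text{if $x$ and $y$ are joined by a curve of level $r$.}
\end{equation}
By Lemma \ref{conv} (3), $(U,x)\mapsto\eta(x)$ is upper semicontinuous. If $U$ is unbounded, then $\eta>0$ on $U$, because every point can be joined to $V_1$.

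Let $\LL_0$ be the set of limits of sequences $(U_j,x_j)\in\LL$ with $\eta(x_j)\to0$. It is closed, and it is stable by \eqref{eta} and Lemma \ref{conv} (1). If $\LL_0=\LL$, then each of the open sets $\{\eta<1/m\}$ is dense in $\LL$. Baire's theorem and Step 1 then give an unbounded domain with a point where $\eta=0$, which is impossible. Hence $\LL_0$ is tame.

Consequently there is $M\geq1$ such that no domain has an $M$-obstruction of any level $r$ on which $\eta\le r/M$. Otherwise we would have $j$-obstructions of level $1$ on which $\eta\le1/j$. All limits at their points would lie in $\LL_0$, contrary to Lemma \ref{obstruction}.

Put $K=2M^2$. If $\eta(a)\le s/K$, then by \eqref{eta} we have $\eta=\eta(a)$ at all points joined to $a$ by a curve of level $s/M$. So Lemma \ref{iterate} applies and gives a constant $A$ with the following property:
\begin{equation}\label{deep}
\begin{gathered}
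\text{if $\eta(a)\le s/K$ and $a,b$ are joined by a curve of level $s$,}\\
\text{then $a$ and $b$ are joined by an $A$-John curve.}
\end{gathered}
\end{equation}

\step{Step 3: Cells.}
Fix $s>0$. An \textit{$s$-cell} is a component $Q$ of $U(s)$ that contains a point with $\eta\le s/K$. Such a component is bounded, and $\eta$ is constant on it by \eqref{eta}. Its \textit{height} is $h(Q)=\max_Q\delta$. By \eqref{deep}, any two points of $Q$ are joined by an $A$-John curve in $U$. We need three properties of $s$-cells.

\smallskip
(a) \textit{If $h(Q)>(A+1)s$, then the quasihyperbolic diameter of $Q$ is bounded by a non-decreasing function of $h(Q)$.}

Let $b\in Q$ with $\delta(b)=h(Q)$, and join $b$ to any $a\in Q$ by an $A$-John curve. By \eqref{carrot} its first half lies in $Q$. The John condition at its midpoint gives $|a-b|\le2Ah(Q)$. So $\diam Q\le4Ah(Q)$, and (a) follows from Lemma \ref{packing}.

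\smallskip
(b) \textit{Let $(U_j,x_j)\to(U,x)$, and let $Q_j\subset U_j$ be $s$-cells with $h(Q_j)\to\infty$ and $k(x_j,Q_j)$ bounded. Then $U$ is unbounded. Along a subsequence, if $y_j\to y\in V_s$, then $y_j\in Q_j$ for large $j$.}

By Lemma \ref{conv} (2) we may assume that some points $a_j\in Q_j$ converge to a point of $U$. Let $\gamma_j$ be an $A$-John curve, parametrized by arc length, from $a_j$ to a point of $Q_j$ where $\delta=h(Q_j)$. Its length tends to infinity, so the first halves subconverge to an infinite $A$-carrot $\alpha$ in $U$. Fix $T>As$. Then $\alpha(T)\in V_s$. After time $T$, the curve $\gamma_j$ has level $\min\{T/A,h(Q_j)/(A+1)\}$, which exceeds $s$ for large $j$. Thus $\gamma_j(T)\in Q_j$. Now join $\alpha(T)$ to $y$ in $V_s$ and apply Lemma \ref{conv} (1).

\smallskip
(c) \textit{For each $R$ there is $H$ such that distinct $s$-cells of a domain with heights at least $H$ are at quasihyperbolic distance greater than $R$.}

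Otherwise there are distinct $s$-cells $Q_j,Q_j'\subset U_j$ with heights tending to infinity that are joined by a curve of quasihyperbolic length at most $R+1$. This curve contains a point $x_j$ with $\delta(x_j)=s$. Take a limit at these points and apply (b) twice. We get $Q_j\cap Q_j'\neq\emptyset$ for some $j$, a contradiction.

\step{Step 4.} \textit{For each $\Lambda>0$ there is $C(\Lambda)$ with the following property. If $\Sigma$ is an unbounded connected subset of a domain and $\delta\geq1$ on $\Sigma$, then there is a point $y$ with $\eta(y)>\Lambda$ and $k(y,\Sigma)<C(\Lambda)$.}

Put $s=K\Lambda$ and $g_0=(A+1)s$. By (a) and (c), Lemma \ref{sparse} applies to the $s$-cells of height greater than $g_0$, in the metric $k$. The resulting numbers $g_i$ do not depend on the domain.

Suppose that the assertion fails. Then for each $j$ there is such a set $\Sigma_j\subset U_j$ with $\eta\le\Lambda$ on its quasihyperbolic $j$-neighborhood. The set $\Sigma_j$ is also unbounded in the metric $k$, so it contains a point $x_j$ outside the set $\Omega_j$ of Lemma \ref{sparse}. Every component $Q$ of $U_j(s)$ with $k(x_j,Q)<j$ is an $s$-cell. Hence, for all components $Q$ of $U_j(s)$,
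\begin{equation}\label{low}
k(x_j,Q)<i\le j\quad\text{implies}\quad\sup_Q\delta<g_i.
\end{equation}
In particular $1\le\delta(x_j)\le g_1$. Let $(U,x)$ be a limit at these points. Since $\eta(x_j)\geq1$, we have $\eta(x)\geq1$, so $U$ is unbounded and has a thick end. Choose $y\in V_s$, an integer $i>k(x,y)$, and a curve in $V_s$ from $y$ to a point where $\delta>g_i$. By Lemma \ref{conv} (1), this contradicts \eqref{low} for large $j$.

\step{Step 5.} \textit{For each $s>0$ there is $C_1$ such that $k(\Sigma,V_s)<C_1$ for every set $\Sigma$ as in Step 4.}

Put $C_0=C(2)$, and suppose that $\eta(y)>r$. Apply Step 4, rescaled by $r$, to the unbounded component of $U(r)$ containing $y$. We obtain a curve of level $e^{-C_0}r$ from $y$ to a point $y'$ with $\eta(y')>2r$. Repeat this with $y'$ and $2r$, and so on. The result is a path from $y$ of level $e^{-C_0}r$ along which $\delta\to\infty$. It determines the unique thick end, so $y\in V_t$ for all $t<e^{-C_0}r$. Thus we may take $C_1=C(2e^{C_0}s)$.

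\step{Step 6.} \textit{There is $C_2$ such that $\delta\le C_2\eta$ on every unbounded domain.}

Recall that $\eta>0$ on such domains. If the assertion fails, then after scaling there are points $b_j\in U_j$ with $\eta(b_j)=2$ and $\delta(b_j)\to\infty$. Put $s=2K$ and let $C_1$ be as in Step 5. For large $j$, the component $Q_j$ of $U_j(s)$ containing $b_j$ is an $s$-cell, and $h(Q_j)\to\infty$.

The set $E_j=\{y\in U_j:k(y,Q_j)\le C_1\}$ is bounded, while $b_j$ lies in an unbounded component of $U_j(1)$. Take a curve of level $1$ from $b_j$ to a point at distance at least $j$ from $E_j$. Let $x_j$ be its last point in $E_j$, and let $\sigma_j$ be the subcurve from $x_j$ onward. Then
\begin{equation}\label{far}
k(x_j,Q_j)=C_1\quad\text{and}\quad k(\sigma_j,Q_j)\geq C_1.
\end{equation}
Since $\delta=s$ on $\partial Q_j$, we have $1\le\delta(x_j)\le se^{C_1}$. Take a limit $(U,x)$ at the points $x_j$, and let $\Sigma$ be given by Lemma \ref{conv} (3). By Step 5 there are $z\in\Sigma$ and $y\in V_s$ with $k(z,y)<C_1$. Along a subsequence, $z$ is a limit of points $z_j\in\sigma_j$ and, by (b), $y$ is a limit of points $y_j\in Q_j$. Lemma \ref{conv} (1) gives $k(z_j,y_j)<C_1$ for large $j$, contrary to \eqref{far}.

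\step{Step 7: Conclusion.}
The elements with unbounded domain are dense in $\LL$, and $\eta$ is upper semicontinuous. So $\eta\geq\delta/C_2>0$ on every domain of $\LL$. Hence every domain of $\LL$ is unbounded and has exactly one thick end. By Lemma \ref{ascend} (1), all of them are regular with a common constant. Since $\LL$ is wild, this contradicts Lemma \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) implies (2), with the same constant, by Lemma \ref{conv} (4). Clearly (2) implies (3), and (3) implies (4) by Lemma \ref{regular}.

Assume (4). By Lemma \ref{KD} and Proposition \ref{uniform}, the family $\KK_D$ is tame. Suppose that for every $j$ the domain $D$ has a $j$-obstruction, of level $r_j$. Then $r_j\le(\diam D)/j\to0$. Dilating by $1/r_j$, we obtain $j$-obstructions of level $1$, and all limits at their points lie in $\KK_D$. This contradicts Lemmas \ref{regular} and \ref{obstruction}. So $D$ has no $M$-obstruction for some $M$, and it is inner uniform by Lemma \ref{iterate}.
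\end{proof}

\begin{proof}[Proof of Theorem \ref{extensions} (1)]
The implications from (1) to (2) to (3) to (4) are unchanged. Let $\KK$ be the closure in $\MM$ of the set of all pointed translates and dilates of $D$. As in Lemma \ref{KD}, this family is stable, and its domains are the translates of the $D$-components in the wider sense. It contains $D$ itself, so (4) implies (1) by Proposition \ref{uniform}.
\end{proof}

\section{Further properties of weak tangents}\label{further}

\subsection{Simply connected planar domains}

The classical facts used in the next proof can be found in \cite[Chapters 1, 2 and 4]{Pom}.

\begin{proof}[Proof of Theorem \ref{planar}]
Let $D$ be a John domain and let $U$ be a $D$-component. By \cite[Theorems 1.2 and 1.5]{Kar}, $U$ is a simply connected $A$-John domain for some $A$. Suppose that $\C\setminus U$ is the disjoint union of two non-empty closed sets $E_1,E_2$. There is a closed segment $I$ with one endpoint in each of them and with all other points in $U$. This crosscut divides $U$ into two domains $U_1,U_2$. A John curve from $a\in U_1$ to $b\in U_2$ meets $I$ at a point where $\delta\le\ell(I)$, so $a$ or $b$ lies within distance $A\ell(I)$ of $I$. Hence one of the two domains, say $U_1$, is bounded.

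Let $K_i$ be the intersection of $E_i$ with a closed disk containing $U_1\cup I$. The set $I\cup K_1\cup K_2$ contains $\partial U_1$, so it separates $a$ from $b$. None of $I$, $K_1$, $K_2$ does so alone, and both $I\cap K_1$ and $(I\cup K_1)\cap K_2$ are single points. By Janiszewski's theorem, if two compact planar sets have connected intersection and neither separates $a$ from $b$, then their union does not. Applying it twice gives a contradiction.

Conversely, suppose that $D$ is not a John domain. By Theorem \ref{john} there are $x_j\in D$ with $\delta(x_j)\to0$ such that $((D-x_j)/\delta(x_j),0)$ converges to a pointed domain $(U,0)$ with $\delta_U$ bounded. Fix $x_0\in D$. Let $\gamma_j\colon\R\to D$ be a unit speed hyperbolic geodesic, in curvature $-1$, with $\gamma_j(0)=x_0$ and $\gamma_j(t_j)=x_j$, where $t_j\to\infty$. Koebe's theorem gives $|\gamma_j'|\le2\delta\circ\gamma_j$, so $u_j=\log\delta\circ\gamma_j$ is $2$-Lipschitz.

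For fixed $L$, the rescaled arcs $\gamma_j([t_j-L,t_j])$ subconverge to curves in $U$ by Lemma \ref{conv} (2). Since $\delta_U$ is bounded, a diagonal argument gives a constant $C$ and numbers $L_j\to\infty$ with $L_j\le t_j/2$ and $u_j(t_j-L_j)\le u_j(t_j)+C$.

Let $s_j$ be a minimum point of $u_j$ on $[0,t_j]$. Since $u_j(s_j)\to-\infty$, we have $s_j\to\infty$. After passing to a subsequence, $t_j-s_j$ either tends to infinity or is bounded. Put $\tau_j=s_j$ in the first case and $\tau_j=t_j-L_j$ in the second. In both cases $\tau_j\to\infty$, $t_j-\tau_j\to\infty$, $u_j(\tau_j)\to-\infty$, and
\begin{equation}\label{valley}
u_j\geq u_j(\tau_j)-C'\quad\text{on }[0,t_j],
\end{equation}
with $C'$ independent of $j$.

Put $y_j=\gamma_j(\tau_j)$ and $G_j=(D-y_j)/\delta(y_j)$. Along a subsequence, $(G_j,0)\to(V,0)$, where $V$ is a translate of a $D$-component. By Lemma \ref{conv} (1), $V$ is the Carath\'eodory kernel of every further subsequence. Let $f_j\colon\D\to G_j$ be a conformal map with $f_j(0)=0$ that takes $(-1,1)$ onto the rescaled geodesic. By Carath\'eodory's kernel theorem, $f_j$ subconverges locally uniformly to a conformal map $f$ of $\D$ onto $V$. By \eqref{valley}, $\delta_V\geq e^{-C'}$ on $f((-1,1))$. Since $f(t)$ leaves every compact subset of $V$ as $t\to\pm1$, it tends to $\infty$.

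Thus $f((-1,1))\cup\{\infty\}$ is a Jordan curve, and $f$ maps the two half-disks into its two complementary regions $W^+,W^-$. Suppose that $W^+\subset V$. Then $f$ maps one half-disk onto $W^+$, so $f$ tends to $\infty$ along the corresponding open semicircle. This is impossible, by the reflection principle applied to $1/(f-w)$ with $w\notin V$. The same holds for $W^-$. So $\C\setminus V$ meets both regions and misses the curve, and it is disconnected.
\end{proof}

\subsection{Components of weak tangents}

\begin{proof}[Proof of Theorem \ref{sum}]
For (1), it is clear that $Y$ contains the boundary of each $D$-component. Let $z\in Y$ and choose $z_j\in D_j$ with $z_j\to z$. For large $j$, an $A$-carrot of duration $1$ in $D_j$ starts at $z_j$. These carrots subconverge to a curve $\alpha$ with $\alpha(0)=z$ and $\dist(\alpha(t),Y)\geq t/A$. So $\alpha((0,1])$ lies in one component $U$ of $\R^n\setminus Y$, and $z\in\partial U$. Since $\alpha(1)\in D_j$ for infinitely many $j$, this is a $D$-component.

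For (2), let $U_1,\dots,U_m$ be distinct $D$-components of $\R^n\setminus Y$. By the proof of Theorem \ref{john}, each of them contains an infinite $A$-carrot. Hence there is $C$ such that, for all large $R$, each $U_i$ contains a ball of radius $(R-C)/A$ centered on $\partial B(0,R)$. These balls are disjoint. Dividing by $R$ and letting $R\to\infty$ along a suitable sequence, we obtain $m$ unit vectors with mutual distances at least $2/A$. For $n=2$ this gives $m\le\pi/\arcsin(1/A)\le\pi A$.

For (3), let $U$ be a $D$-component. By Theorem \ref{planar}, the plane is the union of the closed connected sets $\overline U$ and $\C\setminus U$. Their intersection $\partial U$ is connected, because the plane is unicoherent. Now (3) follows from (1) and (2).
\end{proof}

The first of the following examples is of a familiar type; compare \cite[Section 1.2]{KN}.

\begin{example}\label{example}
Let $P=(-1,1)^{n-1}\times(0,2)$ and $c=(0,\dots,0,3/2)$. If $E$ is a closed subset of $\{x_1=0,\ 0\le x_n\le1\}$, then $D=P\setminus E$ is a John domain. Indeed, put $c^\pm=c\pm(1/2,0,\dots,0)$. By convexity, the segment from a point of $D$ with $\pm x_1\geq0$ to $c^\pm$ is a carrot with a uniform constant. Moreover, $[c^-,c^+]$ has level $1/2$.

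(i) Let $n=2$ and $E=\{0\}\times\bigl([0,1]\setminus\bigcup_{j\geq1}(2^{-j},2^{-j}+4^{-j})\bigr)$. The choice $p_j=(0,2^{-j})$, $\lambda_j=4^{-j}$ gives the weak tangent $Y=\{0\}\times(\R\setminus(0,1))$.

(ii) Let $n\geq3$ and $E=\{x\in\overline P:x_1=0,\ x_n^2\le|x_2|\}$. Then $D$ is star-shaped with respect to $c$. The choice $p_j=(0,j^{-2},0,\dots,0,j^{-1})$, $\lambda_j=j^{-2}$ gives $Y=\{x_1=0,\ |x_2+1|\geq1\}$.

In both cases $U=\R^n\setminus Y$ is a $D$-component, and $U(1)$ misses the hyperplane $\{x_1=0\}$. So $U$ has two thick ends and is not a John domain.

(iii) Let $n\geq3$, $S=\{0\}\cup\{2^{-i}:i\geq1\}$, and
\[E=\{x\in\overline P:x_1=0,\ x_n\le1,\ x_2/(3/2-x_n)\in S\}.\]
Again $D$ is star-shaped with respect to $c$. The choice $p_j=(0,\dots,0,1/2)$, $\lambda_j=2^{-j}$ gives
\[Y=\{x_1=0,\ x_2\in\{0\}\cup\{2^i:i\in\mathbb Z\}\}.\]
This weak tangent has infinitely many components, and its complement is a $D$-component that is not simply connected.
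\end{example}

\subsection{Metric spaces}

Let $(X,d)$ be a complete doubling geodesic space and let $D\subsetneq X$ be a bounded domain. A weak tangent is now a pointed Gromov--Hausdorff limit $(Z,Y,p)$ of the spaces $(X,d/\lambda_j)$ with the distinguished subset $\partial D$ and base points $p_j\in\partial D$, where $\lambda_j\to0$. A $D$-component is a component of $Z\setminus Y$ that contains a subsequential limit of points of $D$. All other definitions make sense as they stand.

\begin{proof}[Proof of Theorem \ref{extensions} (2)]
We realize the limits in a fixed Euclidean space, following David and Semmes \cite[Chapter 8]{DS}. Assouad's theorem \cite[Theorem 12.2]{Hei} states that $(X,d^{1/2})$ admits a bi-Lipschitz embedding into some $\R^m$. So we may assume that $X$ is a closed subset of $\R^m$ and
\begin{equation}\label{assouad}
C^{-1}d(y,z)\le|y-z|^2\le Cd(y,z).
\end{equation}
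Let $\MM$ consist of the quadruples $(Z,d_Z,F,x)$, where $Z\subset\R^m$ is closed, $d_Z$ is a geodesic metric on $Z$ satisfying \eqref{assouad}, $F\subset Z$ is closed and non-empty, and $x\in Z\setminus F$. Convergence means convergence of $x$ and local Hausdorff convergence of $F$ and of the graph of $d_Z$ in $\R^{2m+1}$. Translations act as before. A dilation divides $d_Z$ by $\lambda$ and the Euclidean coordinates by $\lambda^{1/2}$. The domain of a quadruple is the component of $Z\setminus F$ containing $x$. All lengths, balls, diameters and distances refer to $d_Z$.

By \eqref{assouad}, the metrics $d_Z$ are uniformly equicontinuous on bounded sets. Hence a limit of their graphs is the graph of a metric satisfying \eqref{assouad}. This metric is complete and has midpoints, so it is geodesic. It follows that $\MM$ is separable and metrizable and that the sets $\{|x|\le R,\ 1/R\le d_Z(x,F)\le R\}$ are compact, as before. Convergence in $\MM$ implies pointed Gromov--Hausdorff convergence. Conversely, by compactness every weak tangent is realized in this way along a subsequence, up to isometry. Thus Lemma \ref{KD} holds, with isometric copies in place of translates.

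The spaces $Z$ are proper and uniformly doubling, so Lemmas \ref{packing} and \ref{regular} hold with geodesics in place of segments. For Lemma \ref{conv} (1), divide $[0,T]$ into equal parts, approximate the images of the division points by points of $Z_j$, and join consecutive points by geodesics of constant speed. Letting the mesh tend to zero slowly enough gives the curves $\gamma_j$. The proofs of the other parts of Lemma \ref{conv} are unchanged. The proofs of Theorems \ref{main} and \ref{john} use only these lemmas, the stated properties of $\MM$, compactness of closed balls, and the existence of geodesics. They therefore apply verbatim.
\end{proof}

\end{document}
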